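\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\sh}{sh}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\uhom}{\underline{\Hom}}
\newcommand{\M}{\bb M_\bullet}

\begin{document}

\title{Group schemes and motivic bispectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha showed that, over a field, ordinary motivic spectra are
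Quillen equivalent to GL-, SL- and Sp-motivic spectra and, in
characteristic different from two, to O- and SO-motivic spectra. We
give a short proof of this theorem by the bispectrum method of Hopkins
and Hovey. It needs neither connectivity theorems nor the geometry of
homogeneous spaces. It works over every Noetherian base of finite
dimension and for every family of matrix groups that is closed under
block sums and contains the block permutations.
\end{abstract}

\maketitle

\section{Introduction}

Ordinary, symmetric and orthogonal spectra of topological spaces have
the same homotopy theory, as Mandell, May, Schwede and Shipley showed
in~\cite{MMSS}. In motivic homotopy theory, ordinary and symmetric
spectra were compared by Jardine~\cite{Jar}. Garkusha~\cite{Gar} then
defined motivic spectra with actions of the classical group schemes
and, settling a conjecture of {\O}stv{\ae}r, compared them with
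ordinary spectra. His main result is the following theorem for $S$ the
spectrum of a field, of characteristic different from~$2$ in part~(4).

\begin{thmm}[Comparison]
Let $S$ be a Noetherian scheme of finite dimension. For the stable
model structures, the forgetful functors and their left adjoints give
Quillen equivalences
\begin{itemize}
\item[$(1)$] $Sp_{T}(S)\rightleftarrows Sp_{T}^{\mathrm{GL}}(S)$;
\item[$(2)$] $Sp_{T^2}(S)\rightleftarrows Sp_{T^2}^{\mathrm{SL}}(S)$;
\item[$(3)$] $Sp_{T^2}(S)\rightleftarrows Sp_{T^2}^{\mathrm{Sp}}(S)$;
\item[$(4)$] $Sp_{T^2}(S)\rightleftarrows Sp_{T^2}^{\mathrm{SO}}(S)
             \rightleftarrows Sp_{T^2}^{\mathrm{O}}(S)$.
\end{itemize}
\end{thmm}

The only earlier proof known to us is that of~\cite[Section~6]{Gar}.
It expresses free spectra through the Stiefel varieties $G_q/G_{q-n}$
and shows that these become highly $\bb A^1$-connected as $q$ grows.
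This takes local triviality of certain torsors, motivic fibre
sequences, and the identification of homogeneous spaces with quadrics
and of quadrics with spheres. Morel's stable connectivity theorem and
the vanishing of infinitely connected objects of $SH(k)$ turn the
estimates into stable equivalences. A small object argument and a
layer filtration complete the proof.

None of these steps occurs below. Write $K$ for $T$ or $T^2$, and
$\cc G$ for the family of groups. Our proof rests on two statements.
\begin{itemize}
\item If $K$ is already invertible in a model category, then passing
to $\cc G$-spectra in it does not change the homotopy theory, whatever
$\cc G$ is (Proposition~\ref{idem}).
\item $K$ is invertible both in $\cc G$-spectra and in ordinary
spectra (Proposition~\ref{invert}).
\end{itemize}
It follows that bispectra which are $\cc G$-spectra in one direction
and ordinary spectra in the other are equivalent to either kind of
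spectra, compatibly with the forgetful functor. Both statements are
proved here from the definitions and general facts on model
categories. The only geometric input is one explicit matrix in
$SL_3(\bb Z[t])$. All the families are treated at once, and Jardine's
comparison, which is used in~\cite{Gar}, comes out as one more case.

The method is not new. Hovey~\cite[Section~10]{H} compared ordinary
and symmetric spectra through bispectra, and he attributes the idea to
Hopkins. The proof of Proposition~\ref{idem} follows that
of~\cite[5.1, 9.1]{H}. Proposition~\ref{invert} adapts
\cite[8.10, 10.3]{H} and uses Voevodsky's observation that the cyclic
permutation of $T^3$ is $\bb A^1$-homotopic to the
identity~\cite[Section~4]{Voe}. Ayoub~\cite[Section~4.3]{Ay} develops
this formalism for sequences of discrete groups and treats the
forgetful functor from symmetric to ordinary spectra.
Renaudin~\cite{Ren} proves invertibility, idempotency and comparison
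results for diagram spectra in general model categories. See also
\cite[3.2]{PW} for a motivic use of the method and~\cite{Rob} for an
$\infty$-categorical treatment of inverting an object. The
contribution of this paper is to observe that the method applies to
group schemes, and that it makes their geometry irrelevant to the
Comparison Theorem.

Sections~\ref{spectra} and~\ref{models} set up the categories and
their model structures. The theorem is proved in
Section~\ref{comparison}.

From now on $S$ is as in the theorem, $\M$ is the category of pointed
simplicial Nisnevich sheaves on smooth separated $S$-schemes of finite
type, and $T=\bb A^1/(\bb A^1-0)$. We give $\M$ the motivic model
structure of Morel--Voevodsky~\cite{MV}, whose cofibrations are the
monomorphisms. It is left proper, combinatorial and symmetric
monoidal, and all of its objects are cofibrant. The flasque
structure~\cite{Is} is used in~\cite{Gar}; by Lemma~\ref{flasque} the
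choice does not affect the theorem.

\section{Spectra associated with families of groups}\label{spectra}

Fix $d\geq1$ and put $K=T^d$. The group scheme $GL_{dn}$ acts on
$K^n:=K^{\wedge n}=\bb A^{dn}/(\bb A^{dn}-0)$. We embed $GL_n$ in
$GL_{dn}$ by $(a_{ij})\mapsto(a_{ij}I_d)$. The subgroup
$\Sigma_n\subset GL_n$ then acts on $K^n$ by permuting the factors.

\begin{dfn}
A {\it family\/} $\cc G=\{G_n\}_{n\geq0}$ consists of subgroup sheaves
$G_n\subset GL_{dn}$ such that the block sum $\oplus$ takes
$G_m\times G_n$ into $G_{m+n}$. It is {\it symmetric\/} if
$\Sigma_n\subset G_n$ for every $n$. The {\it trivial family\/}
$\cc N$ consists of the trivial groups.
\end{dfn}

\begin{ex}\label{classical}
The family $\{\Sigma_n\}$ is symmetric for every $d$, and $\{GL_n\}$
is symmetric for $d=1$. For $d=2$, let $Sp_{2n}$ be the group of the
orthogonal sum of $n$ standard symplectic planes, and let $O_{2n}$ and
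$SO_{2n}$ be the groups of the form $x_1x_2+\cdots+x_{2n-1}x_{2n}$. A
permutation of the $n$ coordinate planes preserves both forms and has
determinant~$1$. Hence $\{SL_{2n}\}$, $\{Sp_{2n}\}$, $\{O_{2n}\}$ and
$\{SO_{2n}\}$ are symmetric families. (If $2$ is not invertible on
$S$, then $SO_{2n}$ means the kernel of the Dickson invariant. This
invariant is additive and locally constant. The permutations are
defined over $\bb Z$, so its vanishing on them can be checked
over~$\bb Q$.)
\end{ex}

We shall form spectra twice, so we allow coefficients other than $\M$.
Call $\cc D$ {\it admissible\/} if it is a left proper combinatorial
$\M$-model category~\cite[4.2.18]{Hov}. For $X\in\cc D$ and $A\in\M$
we write $X\wedge A$ for the tensor and $\uhom(A,X)$ for the cotensor.
Since $A$ is cofibrant, $-\wedge A$ and $\uhom(A,-)$ form a Quillen
pair. We put $\Omega=\uhom(K,-)$.

\begin{dfn}
A {\it $\cc G$-spectrum\/} in an admissible category $\cc D$ is a
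sequence of objects $X_n$ with $G_n$-actions, $n\geq0$, together with
maps $\sigma:X_n\wedge K\to X_{n+1}$ whose iterates
$X_n\wedge K^m\to X_{n+m}$ are $G_n\times G_m$-equivariant. Morphisms
are sequences of equivariant maps commuting with $\sigma$. We denote
this category by $Sp^{\cc G}(\cc D)$. We call $X$ an
{\it $\Omega$-spectrum\/} if every $X_n$ is fibrant and every adjoint
map $\wt\sigma:X_n\to\Omega X_{n+1}$ is a weak equivalence.
\end{dfn}

Put $Sp^{\cc G}_K(S)=Sp^{\cc G}(\M)$. The trivial family gives the
category $Sp_K(S)$ of ordinary spectra. The families of
Example~\ref{classical} give the other categories
of~\cite[Section~3]{Gar}, where for the classical groups with $d=2$
our $X_n$ is written $X(2n)$.

As in~\cite[Section~2]{MMSS}, a $\cc G$-spectrum is the same as an
enriched functor $\cc G_{\cc S}\to\cc D$. Here $\cc G_{\cc S}$ is the
$\M$-category with objects $n\geq0$, morphism spaces
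   $$\cc G_{\cc S}(m,n)=(G_n)_+\wedge_{1\oplus G_{n-m}}K^{n-m}
     \qquad(\text{a point if }n<m),$$
and composition $[g',v']\circ[g,v]=[g'(g\oplus1),v\wedge v']$. Limits,
colimits, tensors and cotensors of spectra are formed levelwise. The
functor $X\mapsto(X_n)_{n\geq0}$ is monadic and preserves colimits, so
$Sp^{\cc G}(\cc D)$ is locally presentable. The evaluation
$Ev_m:X\mapsto X_m$ has the left adjoint
$F_mA=A\wedge\cc G_{\cc S}(m,-)$. In particular, for every family
   \begin{equation}\label{F0}
   F_0A=(A,\ A\wedge K,\ A\wedge K^2,\ \ldots).
   \end{equation}
For families $\cc H\subset\cc G$, the forgetful functor
$U:Sp^{\cc G}(\cc D)\to Sp^{\cc H}(\cc D)$ has a left adjoint $L$,
given by enriched left Kan extension.

\section{Model structures for $\cc G$-spectra}\label{models}

This section repeats Hovey's construction of the stable model
structure~\cite{H} in our setting. We use the following general facts,
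in which $\map$ denotes the homotopy function complex.
\begin{itemize}
\item[(Q1)] A cofibration is trivial if and only if it has the left
lifting property with respect to the fibrations between fibrant
objects. Hence a right adjoint is right Quillen if it preserves
trivial fibrations and fibrations between fibrant objects
\cite[7.14, 7.15]{JT}.

\item[(Q2)] A Quillen pair is a Quillen equivalence if and only if its
right derived functor is an equivalence. This holds if and only if the
right adjoint reflects weak equivalences between fibrant objects and
the derived unit is a weak equivalence at every cofibrant object.
Quillen equivalences have the two-out-of-three property
\cite[1.3.13, 1.3.15, 1.3.16]{Hov}.

\item[(Q3)] The left Bousfield localization of a left proper
combinatorial model category at a set of maps exists and is left
proper and combinatorial. Its fibrant objects are the fibrant local
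objects. The cofibrations and trivial fibrations are unchanged, and so
are the fibrations and weak equivalences between fibrant local objects
\cite[4.7]{Bar}, \cite[3.2.13, 3.3.16]{Hir}.

\item[(Q4)] In a left proper cofibrantly generated model category, $f$
is a weak equivalence if and only if $\map(C,f)$ is one for every
domain and codomain $C$ of a generating cofibration \cite[3.2]{H}.
\end{itemize}

Let $\cc D$ be admissible. Every $\cc G_{\cc S}(m,n)$ is cofibrant, so
$F_m$ takes (trivial) cofibrations to levelwise (trivial)
cofibrations. These classes are closed under pushouts, transfinite
compositions and retracts. Kan's transfer theorem~\cite[11.3.2]{Hir}
therefore gives a combinatorial {\it level model structure\/} on
$Sp^{\cc G}(\cc D)$, with levelwise weak equivalences and fibrations.
It is left proper, since its cofibrations are levelwise cofibrations.
It is an $\M$-model structure, since cotensors and pullbacks are
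levelwise.

\begin{dfn}\label{stable}
The {\it stable model structure\/} on $Sp^{\cc G}(\cc D)$ is the left
Bousfield localization of the level structure at the maps
   $$\lambda_n:F_{n+1}(C\wedge K)\to F_nC,\qquad n\geq0,$$
adjoint to
$C\wedge K\to(F_nC)_n\wedge K\xrightarrow{\sigma}(F_nC)_{n+1}$. Here
$C$ ranges over cofibrant replacements of the domains and codomains of
the generating cofibrations of $\cc D$.
\end{dfn}

Categories of spectra carry the stable structure unless we say
otherwise.

\begin{prop}\label{model}
If $\cc D$ is admissible, so is $Sp^{\cc G}(\cc D)$. Its fibrant
objects are the $\Omega$-spectra, and its trivial fibrations are the
levelwise ones. A map of $\Omega$-spectra is a fibration, or a weak
equivalence, if and only if it is so levelwise.
\end{prop}

\begin{proof}
For levelwise fibrant $X$, adjunction identifies $\map(\lambda_n,X)$
with $\map(C,X_n)\to\map(C,\Omega X_{n+1})$. By (Q4), $X$ is local if
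and only if it is an $\Omega$-spectrum. Now (Q3) gives everything
except one case of the pushout product axiom. Namely, we must show
that $j\,\square\,i$ is stably trivial for a stably trivial
cofibration $j$ and a cofibration $i:A\to B$ of $\M$.

By (Q1) and adjunction it is enough to show that, for a levelwise
fibration $X\to Y$ of $\Omega$-spectra, the levelwise fibration
   $$\uhom(B,X)\to\uhom(A,X)\times_{\uhom(A,Y)}\uhom(B,Y)$$
is a stable fibration. The four cotensors are $\Omega$-spectra, since
$\uhom(A,-)$ and $\uhom(B,-)$ are right Quillen on $\cc D$ and commute
with $\Omega$. Hence the levelwise fibration
$\uhom(B,Y)\to\uhom(A,Y)$ is a stable fibration, and the pullback is
stably fibrant. The displayed map is thus a levelwise fibration of
$\Omega$-spectra, as required.
\end{proof}

In particular, the construction can be iterated. The objects of
$Sp^{\cc G}(Sp^{\cc H}(\cc D))$ and of $Sp^{\cc H}(Sp^{\cc G}(\cc D))$
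are the enriched functors
$\cc G_{\cc S}\otimes\cc H_{\cc S}\to\cc D$, that is,
{\it bispectra\/} $(X_{m,n})$. Transposing the indices identifies the
two categories.

\begin{cor}\label{transpose}
The functors $Ev_0$ and $U$ are right Quillen. For any families
$\cc G$ and $\cc H$, transposition is an isomorphism of model
categories
   $$Sp^{\cc G}(Sp^{\cc H}(\cc D))\cong Sp^{\cc H}(Sp^{\cc G}(\cc D)).$$
\end{cor}

\begin{proof}
The first claim follows from (Q1) and Proposition~\ref{model}. For the
second, apply that proposition twice. On either side, the trivial
fibrations are the entrywise ones, the fibrant objects are the
bispectra whose rows and columns are all $\Omega$-spectra, and the
fibrations between fibrant objects are the entrywise ones. By (Q1),
transposition and its inverse are both right Quillen.
\end{proof}

It remains to match our conventions with those
of~\cite[Section~5]{Gar}. The flasque structure on $\M$ is cofibrantly
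generated, its weak equivalences are the motivic equivalences, and its
cofibrations are monomorphisms. So the transfer argument above also
gives a left proper flasque level structure on $Sp^{\cc G}_K(S)$. The
{\it flasque stable structure\/} is its localization at the set
$\cc P$ of maps $\lambda_n$ for which $C$ is a domain or codomain of a
generating flasque cofibration.

\begin{lem}\label{flasque}
For $\cc H\subset\cc G$, the functor
$U:Sp^{\cc G}_K(S)\to Sp^{\cc H}_K(S)$ is a right Quillen equivalence
for the flasque stable structures if and only if it is one for the
structures of Definition~\ref{stable}.
\end{lem}

\begin{proof}
Homotopy function complexes depend only on the weak equivalences. By
(Q4) for the flasque structure and the first lines of the proof of
Proposition~\ref{model}, a spectrum is therefore $\cc P$-local if and
only if it is levelwise equivalent to an $\Omega$-spectrum. This has
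two consequences. First, $U$ preserves $\cc P$-local objects, so it is
right Quillen for the flasque stable structures by (Q1) and (Q3).
Second, the two stable structures have the same weak equivalences, so
the identity functor from ours to the flasque one is a right Quillen
equivalence. It commutes with $U$, and two-out-of-three applies.
\end{proof}

\section{The comparison theorem}\label{comparison}

By Example~\ref{classical} and Lemma~\ref{flasque}, the theorem of the
introduction, for either choice of model structure on $\M$, is a
special case of the following.

\begin{thm}[Comparison]\label{main}
Let $\cc H\subset\cc G$ be families, each of which is trivial or
symmetric. Then
   $$L:Sp^{\cc H}_K(S)\rightleftarrows Sp^{\cc G}_K(S):U$$
is a Quillen equivalence.
\end{thm}

Two propositions precede the proof. We say that $K$ is
{\it invertible\/} in an admissible category $\cc D$ if
$(-\wedge K,\Omega)$ is a Quillen equivalence of $\cc D$ with itself.

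\begin{prop}\label{idem}
If $K$ is invertible in $\cc D$, then
$F_0:\cc D\rightleftarrows Sp^{\cc G}(\cc D):Ev_0$ is a Quillen
equivalence for every family $\cc G$.
\end{prop}

\begin{proof}
We check the two conditions of (Q2). Let $f$ be a map of
$\Omega$-spectra such that $f_0$ is a weak equivalence. Then every
$\Omega^nf_n$ is a weak equivalence. So is every $f_n$, because
$\Omega$ reflects weak equivalences between fibrant objects.

Now let $A\in\cc D$ be cofibrant, and let $j:F_0A\to Y$ be a fibrant
replacement in the {\it level\/} structure. By~\eqref{F0}, the map
$\wt\sigma\circ j_n$ equals the composite
   $$A\wedge K^n\longrightarrow\Omega(A\wedge K^{n+1})
     \xrightarrow{\ \Omega j_{n+1}\ }\Omega Y_{n+1}.$$
This is the derived unit of $(-\wedge K,\Omega)$ at the cofibrant
object $A\wedge K^n$, hence a weak equivalence. It follows that $Y$ is
an $\Omega$-spectrum, so $j$ is also a stable fibrant replacement. The
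derived unit of $(F_0,Ev_0)$ at $A$ is therefore the weak equivalence
$j_0:A\to Y_0$.
\end{proof}

\begin{prop}\label{invert}
If $\cc G$ is symmetric or trivial, then $K$ is invertible in
$Sp^{\cc G}_K(S)$.
\end{prop}

\begin{proof}
We describe maps of sheaves on local sections and write $xu$ for
$\sigma(x\wedge u)$. In this notation the structure maps of the
cotensor $\Omega X$ are given by $(fv)(u)=f(u)v$.

Define the shift by $(\sh X)_n=X_{1+n}$, with the structure maps of
$X$ and with $g\in G_n$ acting as $1\oplus g$. The functors $\sh$ and
$\Omega$ commute. Both preserve $\Omega$-spectra and levelwise
equivalences between them, and inverting these equivalences gives the
homotopy category. It is therefore enough to connect each
$\Omega$-spectrum $X$ with $\Omega^r\sh^rX$, for a fixed $r\geq1$, by
a natural zigzag of levelwise equivalences of $\Omega$-spectra. Then
$\Omega^{r-1}\sh^r$ is inverse to $\Omega$ on the homotopy category.

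\smallskip
{\it The symmetric case, $r=1$.} Let $\chi_n\in\Sigma_{n+1}$ be the
permutation $(a_1,\ldots,a_n,b)\mapsto(b,a_1,\ldots,a_n)$. Define
   $$\phi:X_n\to\Omega X_{1+n},\qquad\phi(x)(u)=\chi_n(xu).$$
This is $\wt\sigma$ followed by an automorphism, so it is a weak
equivalence. It is $G_n$-equivariant because
$\chi_n(g\oplus1)=(1\oplus g)\chi_n$. It commutes with the structure
maps because $\chi_{n+1}=(\chi_n\oplus1)(1\oplus\chi_1)$, which gives
   $$\phi(xv)(u)=\chi_{n+1}(xvu)=(\chi_n\oplus1)(xuv)=\phi(x)(u)\,v.$$
Thus $\phi:X\to\Omega\sh X$ is a natural levelwise equivalence.

\smallskip
{\it The trivial case, $r=2$.} For a section $f$ of
$\uhom(K^2,X_{n+2})$, let $\bar f$ be the section
$u\wedge v\wedge w\mapsto f(u\wedge v)w$ of $\uhom(K^3,X_{n+3})$. For
$g\in SL_3(\bb Z)$, acting on $K^3$, define an ordinary spectrum $X^g$
by
   $$X^g_n=\uhom(K^2,X_{n+2}),\qquad
     (fw)(u\wedge v)=\bar f\bigl(g(u\wedge v\wedge w)\bigr).$$
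For the identity matrix we get $X^1=\Omega^2\sh^2X$. For the cyclic
permutation $c(u,v,w)=(w,u,v)$ the structure maps read
$(fw)(u\wedge v)=f(w\wedge u)v$. Hence
   $$\psi:X\to X^c,\qquad\psi(x)(u\wedge v)=xuv,$$
is a map of spectra: both $\psi(xw)$ and $\psi(x)w$ send $u\wedge v$
to $xwuv$. In each level $\psi$ is the weak equivalence
$\Omega\wt\sigma\circ\wt\sigma$.

To connect $X^c$ with $X^1$, put
   $$\rho(t)=\begin{pmatrix}1-t^2&t^3-2t\\ t&1-t^2\end{pmatrix},\qquad
     h(t)=(\rho(t)\oplus1)(1\oplus\rho(t))\in SL_3(\bb Z[t]).$$
Then $h(0)=1$. Also $h(1)=c$, because $\rho(1)(a,b)=(-b,a)$. Define a
spectrum $Z$ by the same formula as before, with a parameter
$t\in\bb A^1$:
   $$Z_n=\uhom(\bb A^1_+\wedge K^2,X_{n+2}),\qquad
     (fw)_t(u\wedge v)=\overline{f_t}\bigl(h(t)(u\wedge v\wedge w)\bigr).$$
Restriction to $t=1$ and to $t=0$ gives maps of spectra $Z\to X^c$ and
$Z\to X^1$. They are levelwise equivalences, since $X_{n+2}$ is
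fibrant and both inclusions $K^2\to\bb A^1_+\wedge K^2$ are motivic
equivalences. We obtain a natural zigzag of levelwise equivalences
   $$X\xrightarrow{\ \psi\ }X^c\longleftarrow Z\longrightarrow
     X^1=\Omega^2\sh^2X.$$
Its terms are levelwise fibrant and levelwise equivalent to $X$, so
they are $\Omega$-spectra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cc E=Sp^{\cc N}_K(S)$ be the category of ordinary spectra. Write
an object of $Sp^{\cc G}(\cc E)$ as a bispectrum $X=(X_{m,n})$, with
$G_m$ acting on $X_{m,n}$. Put $p(X)=X_{\bullet,0}$ and
$q(X)=X_{0,\bullet}$, and do the same for $\cc H$. By
Corollary~\ref{transpose} we have a commutative diagram of right
Quillen functors
   $$\xymatrix{
     Sp^{\cc G}_K(S)\ar[d]_U&Sp^{\cc G}(\cc E)\ar[l]_p\ar[r]^(.6)q\ar[d]^U
        &\cc E\ar@{=}[d]\\
     Sp^{\cc H}_K(S)&Sp^{\cc H}(\cc E)\ar[l]_p\ar[r]^(.6)q&\cc E.}$$
Each $q$ is $Ev_0$ for spectra in $\cc E$. After transposition, each
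$p$ is $Ev_0$ for ordinary spectra in $Sp^{\cc G}_K(S)$ or in
$Sp^{\cc H}_K(S)$. By Proposition~\ref{invert}, $K$ is invertible in
these three categories. By Proposition~\ref{idem}, all four horizontal
functors are Quillen equivalences. Two-out-of-three in the right
square shows that the middle $U$ is a Quillen equivalence, and then in
the left square it shows the same for the left $U$.
\end{proof}

\begin{rem}
For the classical groups over a field, the connectivity estimates
of~\cite[Section~6]{Gar} also yield information that is not part of
the Comparison Theorem. They show that $U$ preserves stable
equivalences between arbitrary spectra, and that the unit $E\to ULE$
is a stable equivalence for cofibrant $E$ without any fibrant
replacement. The application to framed motives
in~\cite[Section~7]{Gar} draws on this. We neither use nor reprove
these statements. Their topological analogues fail for symmetric
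spectra, whereas Theorem~\ref{main} includes the family
$\{\Sigma_n\}$. Our argument avoids them because it needs the homotopy
type of $F_mA$ only for $m=0$, where by~\eqref{F0} no homogeneous
space appears.
\end{rem}

\end{document}
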